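\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Equ{\textup{Equ}}
\newcommand\cf{\textup{cf}}
\newcommand\at{\textup{at}}
\newcommand\set[1]{\{#1\}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\fam{\mathcal F}

\begin{document}
\title[Equivalence lattices in three-generated lattices]
{A short proof that equivalence lattices embed in three-generated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of G.~Cz\'edli's theorem that the equivalence lattice of a set of accessible cardinality has a complete embedding into a complete lattice of equivalences with three complete generators. The construction preserves finiteness and treats finite and infinite sets together. The step from four generators to three needs only two copies of the base set and two equalities. The four-generation theorems behind the original proof are not used.
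\end{abstract}

\maketitle

\section{Introduction and result}
A \emph{complete sublattice} of a complete lattice is a nonempty subset closed under the joins and meets of all nonempty families, and a \emph{complete embedding} is an injective map preserving these joins and meets. The least complete sublattice including a nonempty set $X$ is said to be \emph{completely generated} by $X$. Crawley and Dean~\cite{crawleydean} embedded each countable lattice in a three-generated lattice, and each lattice in one that is completely generated by three elements. Cz\'edli~\cite{czgthree} obtained finite and algebraic versions of these results from a theorem on equivalence lattices. The purpose of this note is to prove his theorem in a simpler way.

We write $\Equ(A)$ for the complete lattice of equivalence relations on a set $A$, and $\Delta$ and $\nabla$ for its least and greatest elements. An uncountable regular cardinal $\eta$ is \emph{inaccessible} if $2^\lambda<\eta$ for all cardinals $\lambda<\eta$. As in \cite{czgthree}, a finite or infinite cardinal $\kappa$ is \emph{accessible} if no cardinal $\eta\leq\kappa$ is inaccessible.

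\begin{theorem}[{Cz\'edli~\cite[Theorem 1.1]{czgthree}}]\label{thmmain}
Let $A$ be a set whose cardinality is accessible and at least $3$. Then, for some set $B$, three elements of $\Equ(B)$ completely generate a lattice $K$ that has a complete sublattice isomorphic to $\Equ(A)$. If $A$ is finite, then $B$ can be taken finite; if $A$ is infinite, then one can take $B=A$.
\end{theorem}

Two consequences are drawn in \cite{czgthree}, with the help of the representation theorems of Pudl\'ak and T\r uma~\cite{pudlaktuma} and of Gr\"atzer and Schmidt~\cite{gratzerschmidt}. Finite lattices embed in finite three-generated lattices, and algebraic lattices of accessible cardinality have complete embeddings into algebraic lattices with three complete generators.

The only earlier proof of Theorem~\ref{thmmain} that we know of is the one in \cite{czgthree}. It starts from the theorem that four elements completely generate $\Equ(A)$, due to Strietz~\cite{strietz} and Z\'adori~\cite{zadori} for finite sets and to Cz\'edli~\cite{czgfourlarge,czgooptwo} for infinite ones. (A concise proof for countable sets has since appeared in \cite{czgatoms}.) It then attaches to $A$ copies of four edge-colored graphs with up to 26 vertices, evaluates four ternary terms on each graph block by block, and passes to a quotient.

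\subsection{Outline, prerequisite, and method}
We keep the plan of \cite{czgthree} to go from four generators to three. The main observation is that this step is almost immediate when two of the generators are comparable and the other two are complementary: the comparable ones are recovered as the two sides of the modular law. This is Lemma~\ref{lemmadouble}. For a reader who accepts the results quoted in \cite{czgthree}, that lemma already proves the theorem; see Remark~\ref{remshort}.

The remainder of Section~\ref{sectproof} makes those results unnecessary. We do not have to generate a whole equivalence lattice, only some lattice containing a copy of $\Equ(A)$, and four suitable equivalences can be read off from one directed graph. Beyond the definitions above, we use only elementary facts about ordinals and cardinals.

Some ideas are borrowed. In Lemma~\ref{lemmagraph} we intersect two sequences that grow from opposite ends, as Z\'adori~\cite{zadori} did; see \cite[Section 1]{czgblock} for an account. Reaching accessible cardinals by a transfinite induction through power sets and singular limits goes back, for equivalence lattices, to \cite{czgfourlarge}. Lemma~\ref{lemmacode} is an elementary relative of the statements on inclusions between sets studied by Friedman~\cite{friedman}. Moving between two coordinates along a diagonal, as in \eqref{eqtransfer}, is the classical device of perspectivity.

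\section{Auxiliary statements and the proof}\label{sectproof}
For $\mu\in\Equ(X)$ and $\rho\in\Equ(Y)$, let $\mu\times\rho\in\Equ(X\times Y)$ relate $\pair{x_1}{y_1}$ to $\pair{x_2}{y_2}$ iff $\pair{x_1}{x_2}\in\mu$ and $\pair{y_1}{y_2}\in\rho$.

\subsection{Doubling the base set}

\begin{lemma}\label{lemmadouble}
Let $M$ be the complete sublattice of $\Equ(W)$ completely generated by $\alpha,\beta,\gamma,\delta$, where
\begin{equation}\label{eqhyp}
\alpha\wedge\beta=\Delta,\qquad \alpha\vee\beta=\nabla,\qquad \gamma\leq\delta.
\end{equation}
Then $M$ has a complete embedding into a complete sublattice $K$ of $\Equ(W\times\set{0,1})$ that is completely generated by three elements.
\end{lemma}

\begin{proof}
For $\mu\in\Equ(W)$, let $f(\mu)$ be the equivalence that is $\mu$ on the layer $W\times\set0$, is $\delta$ on the layer $W\times\set1$, and relates no points of different layers. Then $f$ is a complete embedding. Let $K$ be completely generated by
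\[
\xi=f(\alpha),\qquad \psi=f(\beta),\qquad \zeta=\gamma\times\nabla.
\]
It contains $\xi\wedge\psi=f(\Delta)$ and $\xi\vee\psi=f(\nabla)$. Since $\gamma\leq\delta$, we have $\zeta\wedge f(\nabla)=\gamma\times\Delta$ and $\zeta\vee f(\Delta)=\delta\times\nabla$. Hence $K$ also contains
\[
\bigl(\zeta\wedge f(\nabla)\bigr)\vee f(\Delta)=f(\gamma)
\quad\text{and}\quad
\bigl(\zeta\vee f(\Delta)\bigr)\wedge f(\nabla)=f(\delta).
\]
Therefore $f(M)\subseteq K$.
\end{proof}

The following remark will not be used later.

\begin{remark}\label{remshort}
By \cite{zadori} and \cite{czgooptwo}, if $|W|\geq7$ is accessible, then $\Equ(W)$ is completely generated by four elements $\alpha,\beta,\gamma,\delta$ whose only comparability is $\gamma<\delta$. Such generators always satisfy \eqref{eqhyp}. Indeed, $\set{\mu:\mu\leq\alpha\vee\beta\text{ or }\mu\geq\gamma}$ is a complete sublattice containing them, so it is all of $\Equ(W)$. As $\gamma\neq\Delta$, all atoms but at most one lie below $\alpha\vee\beta$, whence $\alpha\vee\beta=\nabla$. Dually, all coatoms but at most one lie above $\alpha\wedge\beta$, whence $\alpha\wedge\beta=\Delta$. Thus the quoted result and Lemma~\ref{lemmadouble} yield Theorem~\ref{thmmain}: take $W=A$, enlarged to seven elements if necessary.
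\end{remark}

\subsection{An auxiliary directed graph}
Fix a nonzero accessible cardinal $\kappa$. We identify an ordinal with the set of its predecessors. The next lemma describes each nonzero ordinal below $\kappa$ by means of smaller ones. For finite $\kappa$, only case (i) of its proof occurs.

\begin{lemma}\label{lemmacode}
There are ordinals $g(\eta)<\eta$ and sets $S_\eta\subseteq\eta$, for $0<\eta<\kappa$, such that $g(\eta)=g(\tau)$ and $S_\eta\subseteq S_\tau$ together imply $\eta=\tau$.
\end{lemma}

\begin{proof}
We distinguish four cases. The values of $g$ in different cases are different, so the implication needs checking only within each case.
\begin{enumerate}[\upshape(i)]
\item If $\eta=\nu+1$, let $g(\eta)=0$ and $S_\eta=\set\nu$.
\item If $\eta=\omega$, let $g(\eta)=1$ and $S_\eta=\varnothing$.
\item If $\eta$ is a limit ordinal with cofinality $\cf(\eta)<\eta$, let $g(\eta)=\cf(\eta)$, and let $S_\eta$ be a cofinal subset of $\eta$ of order type $\cf(\eta)$. If $S_\eta\subseteq S_\tau$ and their order types agree, then $S_\eta$ is cofinal in $S_\tau$, so $\eta=\tau$.
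\item Otherwise $\eta$ is an uncountable regular cardinal. It is not inaccessible, so we can choose an infinite cardinal $\lambda$ with $\lambda<\eta\leq2^\lambda$. Let $g(\eta)$ be the ordinal $\lambda+1$. Each $\lambda$ is chosen for at most $2^\lambda$ ordinals $\eta$, and we give these ordinals pairwise incomparable sets $S_\eta\subseteq\lambda$. This is possible because the graphs of the $2^\lambda$ functions $\lambda\to\set{0,1}$ are pairwise incomparable subsets of $\lambda\times\set{0,1}$, a set of size $\lambda$.\qedhere
\end{enumerate}
\end{proof}

Define a directed graph $T$ as follows. Take $\kappa$ directed five-cycles
\[
o\to a_\eta\to b_\eta\to c_\eta\to d_\eta\to o\qquad(\eta<\kappa),
\]
disjoint except for their common vertex $o$, and add the arcs
\begin{equation}\label{eqback}
d_0\to c_0,\qquad c_{g(\eta)}\to b_\eta,\qquad d_\nu\to b_\eta
\qquad(0<\eta<\kappa,\ \nu\in S_\eta).
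\end{equation}
The vertex set is also denoted by $T$. For $X\subseteq T$, let
\[
X^+=X\cup\set{t: s\to t\text{ for some }s\in X},\qquad
X^-=X\cup\set{s: s\to t\text{ for some }t\in X}.
\]

\begin{lemma}\label{lemmagraph}
Let $\fam$ be a family of subsets of $T$ that contains $\set o$ and is closed under $X\mapsto X^+$, under $X\mapsto X^-$, and under intersections of nonempty subfamilies. Then $\set{o,c_\eta}\in\fam$ for all $\eta<\kappa$.
\end{lemma}

\begin{proof}
Give $a_\eta,b_\eta,c_\eta,d_\eta$ the levels $1,2,3,4$, respectively, and let $T_i$ consist of $o$ and the vertices of level $i$. Every arc in \eqref{eqback} lowers the level. So, starting from $\set o$, we get $T_1\cup\dots\cup T_i$ by applying $+$ exactly $i$ times, and $T_i\cup\dots\cup T_4$ by applying $-$ exactly $5-i$ times. Intersecting these two sets gives $T_i\in\fam$.

We now use induction on $\eta$. First, $\set{o,c_0}=T_3\cap T_4^+\in\fam$. Let $\eta>0$, and assume that $\set{o,c_\nu}\in\fam$ for all $\nu<\eta$. Then $\set{o,d_\nu}=T_4\cap\set{o,c_\nu}^+\in\fam$ for these $\nu$, and so $\fam$ contains
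\[
T_2\cap\set{o,c_{g(\eta)}}^+\cap\bigcap_{\nu\in S_\eta}\set{o,d_\nu}^+
=\set o\cup\set{b_\tau:\tau>0,\ g(\tau)=g(\eta),\ S_\eta\subseteq S_\tau}.
\]
By Lemma~\ref{lemmacode}, this set is $\set{o,b_\eta}$. Hence $\set{o,c_\eta}=T_3\cap\set{o,b_\eta}^+\in\fam$.
\end{proof}

\subsection{Completing the proof}
It remains to express the operations $+$ and $-$ by four equivalences that satisfy \eqref{eqhyp}.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $\kappa$ be the number of two-element subsets of $A$, and list these subsets as $\set{p_\eta,q_\eta}$, $\eta<\kappa$. The cardinal $\kappa$ is finite or equal to $|A|$, so it is accessible and we can form the graph $T$. Take a copy $T'=\set{t':t\in T}$ of its vertex set with $o'=o$ and $T\cap T'=\set o$. We may assume that $A$ is disjoint from $T\cup T'$. Put
\[
V=T\cup T'\cup A\quad\text{and}\quad W=V\times V.
\]
In $\Equ(W)$, let $\alpha=\Delta\times\nabla$ and $\beta=\nabla\times\Delta$. Let $\gamma$ have the diagonal $\set{\pair vv:v\in V}$ as its only non-singleton block. Let the non-singleton blocks of $\delta$ be the diagonal and the sets
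\begin{equation}\label{eqdelta}
\set{\pair st,\pair{s'}{t'}}\ \text{ for the arcs }s\to t,\qquad
\set{\pair{c_\eta}{p_\eta},\pair{c'_\eta}{q_\eta}}\ \text{ for }\eta<\kappa.
\end{equation}
These sets avoid the diagonal since $T$ has no loops. They are pairwise disjoint since each is determined by either of its elements. So $\delta$ is well defined, and \eqref{eqhyp} holds. Let $M$ be completely generated by $\alpha,\beta,\gamma,\delta$. We show that $\Equ(A)$ has a complete embedding into $M$.

The equivalences above $\beta$ are exactly those of the form $\nabla\times\rho$. Hence, for $\theta\in\Equ(V)$ and $\epsilon\in\Equ(W)$,
\begin{equation}\label{eqtransfer}
\bigl((\theta\times\nabla)\wedge\epsilon\bigr)\vee\beta=\nabla\times\rho,
\end{equation}
where $\rho$ is generated by the pairs $\pair{y_1}{y_2}$ such that $\epsilon$ relates $\pair{x_1}{y_1}$ to $\pair{x_2}{y_2}$ for some $\pair{x_1}{x_2}\in\theta$. The mirror image of \eqref{eqtransfer}, with the coordinates interchanged and $\alpha$ in place of $\beta$, holds as well. For $\epsilon=\gamma$ we get $\rho=\theta$ in both formulas. Therefore
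\[
L:=\set{\theta\in\Equ(V):\theta\times\nabla\in M}
=\set{\theta\in\Equ(V):\nabla\times\theta\in M}.
\]
This is a complete sublattice of $\Equ(V)$ containing $\Delta$, and $\theta\mapsto\theta\times\nabla$ is a complete embedding of $L$ into $M$.

For $o\in X\subseteq T$, let $[X]\in\Equ(V)$ have the non-singleton blocks $\set{t,t'}$, $t\in X\setminus\set o$. Thus, for every $t\in T$, including $t=o$, we have $\pair t{t'}\in[X]$ iff $t\in X$. Let $\at(p,q)$ be the atom of $\Equ(V)$ that relates $p$ and $q$. Put
\[
\fam=\set{X: o\in X\subseteq T\text{ and }[X]\in L}.
\]
This family contains $\set o$ and is closed under intersections of nonempty subfamilies. For $X\in\fam$, apply \eqref{eqtransfer} and its mirror image with $\theta=[X]$ and $\epsilon=\delta$. The diagonal contributes $[X]$ itself to $\rho$. Adding the contributions of the blocks \eqref{eqdelta}, we obtain, respectively,
\begin{equation}\label{eqsteps}
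[X^+]\vee\bigvee_{c_\eta\in X}\at(p_\eta,q_\eta)\in L
\qquad\text{and}\qquad [X^-]\in L.
\end{equation}
In the second formula, the blocks of the second kind in \eqref{eqdelta} contribute nothing, because $\pair{p_\eta}{q_\eta}\notin[X]$.

So $\fam$ is closed under $-$, and four applications of $-$ to $\set o$ give $T\in\fam$. The meet of $[T]$ with the first equivalence in \eqref{eqsteps} is $[X^+]$, so $\fam$ is closed under $+$, too. By Lemma~\ref{lemmagraph}, we may take $X=\set{o,c_\eta}$ in \eqref{eqsteps}. Joining the first equivalence there with $[T]$, we get
\[
[T]\vee\at(p_\eta,q_\eta)\in L\qquad\text{for all }\eta<\kappa.
\]
Since $A$ is disjoint from $T\cup T'$, the map $\mu\mapsto[T]\cup\mu$ is a complete embedding of $\Equ(A)$ into $\Equ(V)$. We have shown that it sends $\Delta$ and all atoms into $L$. Every other element of $\Equ(A)$ is a join of atoms, so the whole image lies in $L$.

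Together with Lemma~\ref{lemmadouble}, this gives complete embeddings
\[
\Equ(A)\to L\to M\to K,
\]
where $K$ is a complete sublattice of $\Equ(B)$ for $B=V\times V\times\set{0,1}$, and $K$ is completely generated by three elements. If $A$ is finite, then so is $B$. If $A$ is infinite, then $|B|=|A|$, and a bijection $B\to A$ carries $K$ into $\Equ(A)$.
\end{proof}

\end{document}
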